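# Coadjoint orbits of low dimension in classical types and matchings of roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak n$ be the nilradical of a Borel subalgebra of a classical simple Lie algebra. M. Ignatev and A. Petukhov classified the coadjoint orbits of dimensions 2, 4, 6 on $\mathfrak n^*$ by lists of subsets of positive roots, found by computer. We obtain the classification by hand, for all ranks and all three dimensions at once. The classifying subsets are described by a single condition on matchings in a graph, and we list them explicitly. As a corollary, we recover Isaacs' conjecture for characters of degrees $q$, $q^2$, $q^3$ in classical types.

**Keywords:** coadjoint orbit, root system, matching, Pfaffian, Isaacs' conjecture.

**AMS subject classification:** 17B08, 17B30, 20C15, 05C70.

## 1. Introduction

The orbit method of A.A. Kirillov [Ki], carried over to finite fields by D. Kazhdan [Ka], matches the irreducible representations of a unipotent group $N$ with its orbits on the dual $\mathfrak n^*$ of its Lie algebra. For a maximal unipotent subgroup of a simple group, all orbits are known only in small rank, see, e.g., [IPa], [GMR], [Su]. In arbitrary rank one studies particular classes, such as the orbits of low dimension. In type $A$, the characters of degree $q^e$ were counted by M. Loukaki [Lo] for $e\le3$ and by E. Marberg [Ma] for $e\le8$.

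For a set $S$ of positive roots, let $V(S)$ consist of the forms $f\in\mathfrak n^*$ that are nonzero exactly on the root vectors $e_\alpha$ with $\alpha\in S$. M. Ignatev and A. Petukhov [IP, Theorems 6.1, 7.1, 8.1] gave, in classical types and for $e\le3$, a list of sets $S$ such that the union of the $V(S)$ is a system of representatives for the orbits of dimension $2e$. They reduce the problem to so-called extensive orbits in rank at most 8, run a version of the algorithm of [GLMP] in GAP, and settle fourteen remaining cases by hand. The output for dimension 6 fills thirteen pages. We know of no other proof.

Our goal is to prove this classification without a computer. Join two positive roots by an edge when their sum lies in $S$. Theorem 4.1 says that the classifying sets are those for which this graph has matching number $e$ and its lexicographically first maximum matching avoids $S$. Theorem 5.1 and Tables 1, 2 list these sets. Representatives of orbits are not unique, and ours differ in general from those of [IP]. No result of [IP] is used.

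The idea is as follows. Each orbit has a canonical representative $f$, defined through the pivot columns of the matrix $(f([e_\alpha,e_\beta]))$. If this matrix has rank at most 6, the largest root of the support is a sum of two positive roots in at most three ways. If there are three ways, the summands are all the pivots, and this restricts the rest of the support. If there are fewer, the graph has no cycles apart from one hexagon in type $D$, so the pivots depend on the support alone.

The canonical representatives go back to L. Pukanszky [Pu]. They are the minimal representatives of [GMR], and M. Surkov [Su] computed them for $F_4$. The link between Pfaffians and matchings is due to W.T. Tutte [Tu], and it was applied to the index of Lie algebras in [CM], [BD]. The hexagon corresponds to the family $\mathcal F_{8,9,10}$ of [GLM].

Section 2 fixes notation, and Section 3 contains the linear algebra. The classification is proved in Section 4 and written out in Section 5. In Section 6 we count characters.

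## 2. Notation

Let $\Phi$ be of type $A_n$, $B_n$, $C_n$ or $D_{n+1}$, with positive roots $\Phi^+$ and simple roots $\Pi$. The ground field $\mathbb F$ has characteristic zero, or odd characteristic not less than the Coxeter number. The algebra $\mathfrak n$ has a basis $e_\alpha$, $\alpha\in\Phi^+$. The bracket $[e_\alpha,e_\beta]$ is a nonzero multiple of $e_{\alpha+\beta}$ if $\alpha+\beta$ is a root, and is zero otherwise. We put $N=\exp\mathfrak n$.

We denote the simple roots by *letters* $1,2,\dots,n$ along the Dynkin diagram. The root $1$ is short in type $B$ and long in type $C$. In type $D$ there is one more letter $1'$, adjacent to $2$. A word stands for the sum of its letters. The positive roots are the segments of the following words.

- Type $A$: $12\dots n$.
- Type $B$: $n\dots2112\dots n$, except the segments $k\dots11\dots k$.
- Type $C$: $n\dots212\dots n$.
- Type $D$: $n\dots211'2\dots n$, except the segments $k\dots11'\dots k$. Here $1$ and $1'$ may be interchanged.

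We write a root with its largest letter on the right, and abbreviate the root $k(k+1)$ to $\bar k$. Words involving letters that do not exist in $\Phi$ are to be omitted from all lists.

**Definition 2.1.** A *cut* $\alpha\mid\beta$ of a root $\gamma$ is an unordered pair of positive roots with $\alpha+\beta=\gamma$. The union of the cuts of $\gamma$ is denoted by $\operatorname{Sing}(\gamma)$. A root is *light* if it has at most two cuts, and *heavy* if it has exactly three.

The cuts are the ways of breaking the word $\gamma$ into two roots. Their number is $\operatorname{ht}\gamma-1$, with two exceptions: it is one less for words containing $11$ in type $B$, and half as large for palindromes in type $C$. Hence the light roots are the roots of heights 1 and 2 together with

$$t_i=i(i+1)(i+2),\qquad t_{1'}=1'23,\qquad s=\begin{cases}112&(B)\\212&(C)\\11'2&(D),\end{cases}\qquad r=\begin{cases}1123&(B)\\32123&(C).\end{cases}$$

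The heavy roots are those in the second column of Table 1 below.

We order the roots by height, and roots of equal height lexicographically by the coefficients of $1',n,n-1,\dots,1$, taken in this order. This total order $\prec$ is compatible with addition, and "largest" refers to it. Among several subsets of $\Phi^+$ of the same size, each written in decreasing order, the lexicographically largest is called the *first*.

**Definition 2.2.** For $S\subset\Phi^+$, let $\Gamma(S)$ be the graph on $\Phi^+$ in which $\alpha\sim\beta$ if $\alpha+\beta\in S$. Let $\nu(S)$ be the number of edges in a maximum matching of $\Gamma(S)$, and let $J(S)$ be the first of the vertex sets of maximum matchings. We call $S$ *admissible* if $S\cap J(S)=\varnothing$.

## 3. Canonical forms

Let $M$ be an alternating matrix indexed by $\Phi^+$. Denote by $J(M)$ the set of roots whose column is not a linear combination of the columns of larger roots, so that $|J(M)|=\operatorname{rk}M$.

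For $f\in\mathfrak n^*$, let $B_f$ be the matrix $(f([e_\alpha,e_\beta]))$. We call $f$ *canonical* if $f(e_\beta)=0$ for all $\beta\in J(B_f)$. The next lemma is well known [Pu], [GMR].

**Lemma 3.1.** *The set $J=J(B_f)$ is constant on the orbit $N.f$, and the coordinates indexed by $J$ map $N.f$ bijectively onto $\mathbb F^J$. In particular, each orbit contains exactly one canonical form. Moreover, $\dim N.f=\operatorname{rk}B_f$.*

**Proof.** Let $\beta_1\succ\beta_2\succ\dots$ be the positive roots, and let $\mathfrak n_k$ be spanned by $e_{\beta_1},\dots,e_{\beta_k}$. Then $[\mathfrak n,\mathfrak n_k]\subset\mathfrak n_{k-1}$. We have $\beta_k\in J$ exactly when $B_f$ has larger rank on $\mathfrak n\times\mathfrak n_k$ than on $\mathfrak n\times\mathfrak n_{k-1}$. This condition is $N$-invariant.

For $x\in\mathfrak n$,
$$f\circ\exp(\operatorname{ad}x)-f=f\circ\operatorname{ad}x\circ u,\qquad u=1+\tfrac1{2!}\operatorname{ad}x+\dots$$
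The operator $u$ maps each $\mathfrak n_k$ onto itself and is the identity on $\mathfrak n_k/\mathfrak n_{k-1}$. So the left side vanishes on $\mathfrak n_{k-1}$ if and only if $f([x,\mathfrak n_{k-1}])=0$, and then its value on $e_{\beta_k}$ is $f([x,e_{\beta_k}])$.

Thus, on the part of the orbit where the first $k-1$ coordinates are fixed, the $k$th coordinate takes all values if $\beta_k\in J$ and one value otherwise. Induction on $k$ gives the bijection. The same formula shows that the stabilizer of $f$ is $\exp(\ker B_f)$, which gives the dimension. $\square$

(Over a field that is not algebraically closed, $\dim N.f$ means $\operatorname{rk}B_f$.)

Let $T_S$ be the alternating matrix with an independent indeterminate for each edge of $\Gamma(S)$ and zeros elsewhere. By the *matrices of $S$* we mean $T_S$ and all $B_f$ with $f\in V(S)$. In each of them the nonzero entries are exactly the edges of $\Gamma(S)$. We write $M_U$ for the principal submatrix on a set $U$.

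**Lemma 3.2.** *Let $M$ be a matrix of $S$.*

a) *The largest neighbour of any non-isolated vertex lies in $J(M)$. In particular, $\operatorname{Sing}(\gamma)\subset J(M)$ for the largest root $\gamma$ of $S$.*

b) *$J(M)$ is the first among the sets $U$ of maximal size with $\operatorname{Pf}M_U\ne0$. This Pfaffian is a sum of nonzero terms, one for each perfect matching of $U$. In particular, $\operatorname{rk}M\le2\nu(S)$ and $J(T_S)=J(S)$.*

c) *In type $D$, let $z$ be $3$ or $34$, and suppose that $S$ contains $11'2$, $12z$ and $1'2z$. Then $\operatorname{Pf}M_U\neq0$ for the hexagon $U=\{1,1',z,12,1'2,2z\}$.*

**Proof.** a) The largest neighbour of $\alpha$ indexes the first nonzero entry in the row of $\alpha$.

b) The set $J(M)$ is the first basis of columns. Since $M$ is alternating, a set $U$ of $\operatorname{rk}M$ columns is a basis if and only if $M_U$ is invertible. The rest is the expansion of the Pfaffian.

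c) For $T_S$ this follows from b). Let $M=B_f$. The root vectors $x_1,x_2,x_3$ of $1,1',z$ commute, and $y_j=[x_j,e_2]$ are root vectors for the other three roots of $U$. By the Jacobi identity, the matrix $c_{ij}=f([x_i,y_j])$ is symmetric. Its diagonal is zero, so its determinant is $2c_{12}c_{13}c_{23}\ne0$. Since the block of the $x_i$ is zero, $M_U$ is invertible. $\square$

## 4. Orbits of dimension at most 6

**Theorem 4.1.** *Let $0\le e\le3$. If $S$ is admissible and $\nu(S)=e$, then $\dim N.f=2e$ for all $f\in V(S)$. Every coadjoint orbit of dimension $2e$ contains exactly one form whose support is such a set.*

The theorem is a consequence of the following proposition.

**Proposition 4.2.** *Suppose that some matrix $M$ of $S$ satisfies*
$$\operatorname{rk}M\le6,\qquad S\cap J(M)=\varnothing.\tag{$*$}$$
*Then all matrices of $S$ have the same set $J$, namely $J(S)$.*

**Proof of Theorem 4.1.** If $S$ is admissible and $\nu(S)=e$, then $T_S$ satisfies $(*)$. So $J(B_f)=J(S)$ for all $f\in V(S)$, and these forms are canonical with orbits of dimension $2e$.

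Conversely, let $f\in V(S)$ be canonical with $\dim N.f=2e$. Then $B_f$ satisfies $(*)$, so $J(S)=J(B_f)$. Hence $S$ is admissible and $\nu(S)=e$. It remains to apply Lemma 3.1. $\square$

Proposition 4.2 is trivial for $S=\varnothing$. Otherwise let $\gamma$ be the largest root of $S$. By $(*)$ and Lemma 3.2a), it is heavy or light.

### 4.1. The largest root is heavy

Let $F(\gamma)$ consist of the non-simple roots $\delta\prec\gamma$ outside $\operatorname{Sing}(\gamma)$ such that every cut of $\delta$ meets $\operatorname{Sing}(\gamma)$. Call a root *outer* if it lies in $\operatorname{Sing}(\delta)\setminus\operatorname{Sing}(\gamma)$ for some $\delta\in F(\gamma)$.

**Lemma 4.3.** *The sets $F(\gamma)$ and the outer roots are given by Table 1. In particular, the sum of two outer roots is never a root.*

In the first row, $x,a,b,c,d,y$ are consecutive letters. This row covers all words $abcd$ not listed separately.

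**Table 1.**

| Type | $\gamma$ | Cuts of $\gamma$ | $F(\gamma)$ | Outer roots |
|---|---|---|---|---|
| all | $abcd$ | $\underline a\mid bcd,\ \ \underline{ab}\mid cd,\ \ abc\mid\underline d$ | $xa,\ dy$ | $x,\ y$ |
| $B$ | $1234$ | as in the first row | $112,\ 45$ | $5$ |
| $C$ | $1234$ | as in the first row | $212,\ 45$ | $2,\ 5$ |
| $C$ | $2345$ | as in the first row | $212,\ 12,\ 56$ | $1,\ 12,\ 6$ |
| $D$ | $1234$ | as in the first row | $11'2,\ 45$ | $1',\ 1'2,\ 5$ |
| $D$ | $1'234$ | as in the first row | $1234,\ 11'2,\ 45$ | $1,\ 12,\ 123,\ 5$ |
| $D$ | $2345$ | as in the first row | $12,\ 1'2,\ 56$ | $1,\ 1',\ 6$ |
| $B$ | $11234$ | $\underline1\mid1234,\ \ 112\mid\underline{34},\ \ 1123\mid\underline4$ | $234,\ 12,\ 45$ | $2,\ 23,\ 5$ |
| $B$ | $21123$ | $\underline2\mid1123,\ \ \underline{12}\mid123,\ \ 112\mid\underline{23}$ | $234$ | $4,\ 34$ |
| $C$ | $2123$ | $\underline2\mid123,\ \ 12\mid\underline{23},\ \ 212\mid\underline3$ | $234,\ 34$ | $4,\ 34$ |
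| $C$ | $4321234$ | $\underline4\mid321234,\ \ \underline{34}\mid21234,\ \ \underline{234}\mid1234$ | $45$ | $5$ |
| $D$ | $11'23$ | $\underline1\mid1'23,\ \ \underline{1'}\mid123,\ \ 11'2\mid\underline3$ | $12,\ 1'2,\ 23,\ 34$ | $2,\ 4$ |

**Proof.** Let $k$ be the last letter of $\gamma$, and let $\delta\in F(\gamma)$. Suppose first that $\delta$ ends in a letter greater than $k$. Then the left part of every cut of $\delta$ lies in $\operatorname{Sing}(\gamma)$. Read $\delta$ from the left, keeping in mind that $\operatorname{ht}\delta\le\operatorname{ht}\gamma$. This leaves $\delta=\bar k$ when $k\in\operatorname{Sing}(\gamma)$, and $\delta=234$ when $\gamma$ is $21123$ or $2123$.

Now let all letters of $\delta$ be at most $k$.

- For $\gamma=21123$ and $\gamma=2123$, all such non-simple roots $\delta\prec\gamma$ lie in $\operatorname{Sing}(\gamma)$.
- For $\gamma=4321234$, the set $\operatorname{Sing}(\gamma)$ consists of all other such roots containing $4$. So no $\delta$ qualifies.
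- For $\gamma=11'23$, the candidates are $12$, $1'2$, $23$, and they qualify.
- For $\gamma=11234$, the candidates $12$ and $234$ qualify. The others, $23$, $123$, $21123$, fail at the cuts $2\mid3$, $12\mid3$, $12\mid123$.
- Let $\gamma=abcd$. If $\delta$ lies on a path of the Dynkin diagram containing $\gamma$, then $bc$ fails, and reading $\delta$ from the right leaves only $xa$. If $a=1$ in type $D$, then $1'2$ and $1'23$ fail at their first cut. If $a=1'$, the same holds for $12$ and $123$, while $1234$ qualifies. Each of $1123$, $2123$, $11'23$ fails when its first or its last letter is cut off. The only remaining root is $s$, which qualifies exactly in the rows shown.

The last column is read off from the cuts of the roots in $F(\gamma)$. $\square$

**Lemma 4.4.** *Let the largest root $\gamma$ of $S$ be heavy. If $(*)$ holds, then*
$$\gamma\in S\subset\{\gamma\}\cup F(\gamma)\cup(\Pi\setminus\operatorname{Sing}(\gamma)),\qquad\{1'234,\ 1234,\ 11'2\}\not\subset S.\tag1$$
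*Conversely, if* (1) *holds, then $J(M')=\operatorname{Sing}(\gamma)$ for every matrix $M'$ of $S$.*

**Proof.** By $(*)$ and Lemma 3.2a), $J(M)=\operatorname{Sing}(\gamma)$, and $S$ misses this set. Suppose that $S\setminus\{\gamma\}$ contains a non-simple root outside $F(\gamma)$, and let $\delta$ be the largest one. It has a cut $\alpha\mid\beta$ disjoint from $\operatorname{Sing}(\gamma)$.

The largest neighbour $\alpha'$ of $\alpha$ lies in $\operatorname{Sing}(\gamma)$, so $\alpha'\succ\beta$. Therefore $\alpha+\alpha'$ is a root of $S$ larger than $\delta$ and different from $\gamma$. It belongs to $F(\gamma)$ by the choice of $\delta$, so $\alpha$ is outer. In the same way $\beta$ is outer, contrary to Lemma 4.3.

Suppose that $S$ contains $1'234$, $1234$ and $11'2$. Add $1'23$ and $4$ to the hexagon of Lemma 3.2c) with $z=34$. The only neighbour of $1'23$ is $4$, so the Pfaffian on these eight roots is nonzero. This contradicts $(*)$.

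Conversely, assume (1). The three roots underlined in Table 1 meet every edge of $\Gamma(S)$, except when $\gamma=1'234$ and $1234\in S$. In that case $234$, $34$, $4$ do so. Hence $\nu(S)\le3$, and Lemma 3.2a), b) give $J(M')=\operatorname{Sing}(\gamma)$. $\square$

### 4.2. The largest root is light

A root of height 2 gives an edge of the Dynkin diagram. The other non-simple light roots give the following edges.

$$\begin{array}{lll}
t_i:& i\sim\overline{i+1},\quad \bar\imath\sim i+2;&\\
t_{1'}:& 1'\sim23,\quad 1'2\sim3;&\\
s:& 1\sim12\ \ (B);\qquad 2\sim12\ \ (C);& 1\sim1'2,\quad 1'\sim12\ \ (D);\\
r:& 1\sim123,\quad 3\sim112\ \ (B);& 3\sim2123,\quad 23\sim123\ \ (C).
\end{array}\tag2$$

Note that $t_1=123$ lies in $\operatorname{Sing}(r)$ in both types.

**Lemma 4.5.** *Suppose that $(*)$ holds and the largest root $\gamma$ of $S$ is light. Then all roots of $S$ are light. The graph $\Gamma(S)$ has no cycles, except possibly the hexagon $1\sim1'2\sim3\sim12\sim1'\sim23\sim1$ in type $D$.*

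**Proof.** **Step 1: all roots are light.** This is clear unless $\gamma=r$, which is the least root of its height. In type $B$ we are therefore done. In type $C$ the roots of height 4 are $2123\in\operatorname{Sing}(r)$ and the words $abcd$. Each $abcd$ has two cuts disjoint from $\operatorname{Sing}(r)=\{3,23,123,2123\}$. If it were the second largest root of $S$, each part of these cuts would be the largest neighbour of the other part. This would give $|J(M)|\ge8$.

In particular, $r$ can occur in $S$ only as the largest root, so $S$ does not contain both $r$ and $t_1$.

**Step 2: type $D$ with $s\in S$.** If $t_i\in S$ for some $i\ge2$, the eight roots of $\operatorname{Sing}(s)\cup\operatorname{Sing}(t_i)$ have exactly one perfect matching. Indeed, the four roots of height 2 must be matched with the four letters. This forces $\overline{i+1}\sim i$, then $i+2\sim\bar\imath$, and then the two edges of $s$. So $\operatorname{rk}M\ge8$, which is impossible.

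Thus the roots of height 3 in $S$ are among $s,t_1,t_{1'}$, and their edges lie on the hexagon. The only nonzero columns of non-simple roots are among $12$, $1'2$, $23$, and the first two are independent. So at least two of these three roots lie in $J(M)$, and at most one lies in $S$. Hence the vertex $2$ has at most one neighbour. All remaining edges lie on the path $3,4,\dots,n$, so the hexagon is the only possible cycle.

**Step 3: all other cases.** Suppose that there is a cycle. By (2), a root of height at least 3 has at most one neighbour. In type $D$, where now $s\notin S$, the same is true of $1'2$. It is also true of $1'$: if $t_{1'}\in S$, then $1'2$ is the largest neighbour of $3$, so $1'2\notin S$. Therefore the cycle consists of letters $k$ and roots $\bar k$, and each $\bar k$ on it lies between $k+2$ and a smaller letter.

Let $m$ be the largest letter on the cycle. Its two neighbours there must be $m-1$ and $\overline{m-2}$. Hence $S$ contains $\overline{m-1}$ and $t_{m-2}$. So $\overline{m-1}$ is a neighbour of $m-2$, but by $(*)$ it is not the largest one.

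By (2), this leaves two possibilities. One is that $m-2=1$ and $r\in S$, which is excluded since then $t_1\in S$. The other is that $m-2=3$ and $S$ contains $r$ or $t_{1'}$.

The cycle thus passes through $4,5,34,2$, and so $t_2\in S$. Then $34$ is the largest neighbour of $2$, whence $34\notin S$. So the cycle continues from $4$ to $23$ and then to $1$, and $t_1\in S$. This excludes $r$, and therefore $t_{1'}\in S$.

Now consider the eight roots $1',23,1'2,3,2,34,5,4$. The only neighbours of $1'$ and $1'2$ are $23$ and $3$ respectively, and the last four roots induce a path. So there is exactly one perfect matching, and $\operatorname{rk}M\ge8$. This is a contradiction. $\square$

**Proof of Proposition 4.2.** If $\gamma$ is heavy, apply Lemma 4.4. Let $\gamma$ be light, and let $M'$ be any matrix of $S$. By Lemma 4.5, a set $U$ has either at most one perfect matching, or exactly two, which differ along the hexagon. In the latter case $\operatorname{Pf}M'_U$ is a nonzero multiple of the Pfaffian in Lemma 3.2c) with $z=3$. So $\operatorname{Pf}M'_U\ne0$ if and only if $U$ has a perfect matching. By Lemma 3.2b), $J(M')=J(S)$. $\square$

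## 5. The classifying supports

We now list the sets that occur in Theorem 4.1.

**Theorem 5.1.** *The admissible sets with $\nu\le3$ are the following.*

a) *The sets* (1), *where $\gamma$ and $F(\gamma)$ are taken from Table 1. They have $\nu=3$.*

b) *The sets $H\cup E\cup\Sigma$, which have $\nu=\nu(H\cup E)$ and are built in three steps. First, $H$ is a subset of one of the sets*

$$\begin{array}{ll}
\text{all types:}&\{t_i,t_{i+1},t_{i+2}\};\\
B:&\{s,t_i\},\ \{s,t_1,t_2\},\ \{s,t_1,t_3\},\ \{r,t_3\};\\
C:&\{s,t_i\},\ \{s,t_1,t_2\},\ \{s,t_2,t_4\},\ \{r,s,t_2\},\ \{r,t_2,t_3\};\\
D:&\{t_{1'},t_1,t_2,t_3\},\ \{s,t_1,t_{1'}\}.
\end{array}$$

*Next, $E$ is any set of roots of height 2 outside $J(H)$ with $\nu(H\cup E)\le3$. Finally, $\Sigma$ is any subset of $\Pi\setminus J(H\cup E)$.*

**Proof.** Lemma 4.4 gives a). By Lemma 4.5, the other sets consist of light roots. Write such a set as $S=H\cup E\cup\Sigma$, with parts of heights $\ge3$, $2$ and $1$. The column of $\beta$ in $T_S$ depends only on the roots of $S$ of greater height. So $S$ is admissible if and only if $H\cap J(H)$, $E\cap J(H)$ and $\Sigma\cap J(H\cup E)$ are empty. By (2), the first condition says that $H$ misses $\operatorname{Sing}(r)$ if $r\in H$. This holds for all the listed sets.

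It remains to show that this condition and $\nu(H)\le3$ place $H$ in the list. Two roots $t_i,t_j$ with $i<j$ give a matching of size 3, and of size 4 if $j-i\ge3$; here $1'$ counts as $1$. This settles the case $r,s\notin H$. Type $D$ with $s\in H$ was treated in Step 2 above.

Let $r\in H$. Then $t_1\notin H$, and $s\notin H$ in type $B$. For any $t_i\in H$ the set $\operatorname{Sing}(t_i)$ must meet $\operatorname{Sing}(r)$. This leaves $t_3$ in type $B$ and $t_2,t_3$ in type $C$.

Let $H$ contain $s$ and two roots $t_i,t_j$. Then an edge of one of them must touch the edge of $s$. That root is $t_1$ in type $B$, and $t_1$ or $t_2$ in type $C$. Finally, in type $C$ each of $\{s,t_1,t_3\}$, $\{s,t_2,t_3\}$, $\{r,s,t_3\}$ has a matching of size 4. $\square$

The tables of [IP] are stated for *extensive* orbits, that is, those on which no coordinate of height 2 vanishes identically. The ideal generated by $e_\alpha$ is spanned by the $e_\beta$ with $\beta\ge\alpha$ in the usual partial order. So $N.f$ is extensive if and only if every root of height 2 is a subword of some root in the support of $f$.

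In case a) this condition is read off from Table 1. In case b) it forces $E$ to contain all roots of height 2 that are not subwords of roots of $H$. One then finds $\nu$ by repeatedly deleting a leaf together with its neighbour. For example, $H=\{t_i\}$ in type $A$ gives
$$\nu=2+\left\lfloor\tfrac{i-1}2\right\rfloor+\left\lfloor\tfrac{n-i-2}2\right\rfloor.$$

Table 2 records the outcome for all $H$. It shows $H\cup E$ without the forced roots. Roots in brackets are optional, and semicolons separate different sets. The last three columns give the values of $n$ for which the orbits have the stated dimension; recall that type $D$ means $D_{n+1}$. To each set one may add any simple roots outside $J(H\cup E)$.

**Table 2.**

| Type | Roots | dim 2 | dim 4 | dim 6 |
|---|---|---|---|---|
| all | $\varnothing$ | 2, 3 | 4, 5 | 6, 7 |
| all | $t_2$ | | 4, 5 | 6, 7 |
| all | $t_3$ | | | 5, 6 |
| all | $t_4$; $\ t_2,t_4,[23]$ | | | 6, 7 |
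| $A,B,C$ | $t_1$ | | 3, 4 | 5, 6 |
| $A,B,C$ | $t_1,t_2$ | | | 4 |
| $A,B,C$ | $t_1,t_3,[12]$ | | | 5, 6 |
| $A,B,C$ | $t_1,t_2,t_3$ | | | 5 |
| $B$ | $s$ | 2 | 3, 4 | 5, 6 |
| $B$ | $s,t_1$; $\ r,[12],[23]$ | | 3, 4 | 5, 6 |
| $B$ | $s,t_1,t_2$ | | | 4 |
| $B$ | $s,t_2$ | | | 4, 5 |
| $B$ | $s,t_3$; $\ s,t_1,t_3,[12]$; $\ r,t_3,[12],[23],[45]$ | | | 5, 6 |
| $C$ | $s$ | 2, 3 | 4, 5 | 6, 7 |
| $C$ | $s,t_1$ | | 3 | 4, 5 |
| $C$ | $r$ | | 3, 4 | 5, 6 |
| $C$ | $s,t_2,[12]$ | | 4, 5 | 6, 7 |
| $C$ | $r,12$; $\ r,s$ | | | 3, 4 |
| $C$ | $s,t_1,t_2$; $\ r,t_2,[s],[12]$ | | | 4 |
| $C$ | $r,t_2,t_3$ | | | 5 |
| $C$ | $s,t_3$; $\ r,t_3,[45]$ | | | 5, 6 |
| $C$ | $s,t_4$; $\ s,t_2,t_4,[12],[23]$ | | | 6, 7 |
| $D$ | $s,t_1$; $\ s,t_{1'}$ | | 3 | 4, 5 |
| $D$ | $t_1,t_{1'}$ | | 3, 4 | 5, 6 |
| $D$ | $s$; $\ t_1$; $\ t_{1'}$; $\ s,t_1,t_{1'}$ | | | 3, 4 |
| $D$ | $t_1,t_{1'},12$; $\ s,t_1,23$; $\ s,t_{1'},12$ | | | 3, 4 |
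| $D$ | $t_1,t_2$; $\ t_{1'},t_2$; $\ t_1,t_{1'},t_2,[12]$ | | | 4 |
| $D$ | $t_1,t_{1'},t_2,t_3$ | | | 5 |
| $D$ | $t_1,t_{1'},t_3,[45]$ | | | 5, 6 |

**Example 5.2.** For the entry $r,t_2,[s],[12]$ in type $C_4$ we have $J=\{2123,123,34,23,3,2\}$. It gives the sixteen supports obtained from $\{32123,234\}$ by adding a subset of $\{212,12,1,4\}$.

**Remark 5.3.** The following check is not part of the proof. For $A_5$, $A_6$, $B_4$, $B_5$, $C_4$, $C_5$, $D_5$, $D_6$, Tables 1 and 2 give 32, 65, 38, 131, 55, 106, 92, 104 extensive supports in dimension 6. These are the numbers of strings in the corresponding tables of [IP].

## 6. Counting irreducible characters

Let $\mathbb F=\mathbb F_q$, with characteristic as in Section 2. By Kazhdan's theorem ([Ka], see also [GMR, Section 1]), the irreducible complex characters of $N$ correspond bijectively to the coadjoint orbits, and an orbit $\Omega$ gives a character of degree $\sqrt{|\Omega|}$. By Lemma 3.1, an orbit of dimension $2e$ has $q^{2e}$ points.

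Theorem 4.1 therefore gives the following result of [IP, Theorem 10.1]. It is the case $e\le3$ of Isaacs' conjecture [Is] and of its analogues for the other classical types.

**Corollary 6.1.** *For $e\le3$, the number of irreducible characters of $N$ of degree $q^e$ equals $\sum_S(q-1)^{|S|}$, where $S$ runs over the admissible sets with $\nu(S)=e$. In particular, it is a polynomial in $v=q-1$ with nonnegative integer coefficients.* $\square$

**Example 6.2.** For $D_4$, all orbits of dimension 6 are extensive. Table 1 contributes $vq^4$, and Table 2 contributes $v^3q+3v^3+3v^2$. So there are
$$v^5+5v^4+10v^3+7v^2+v$$
characters of degree $q^3$, coming from 24 supports. The table for $D_4$ in [IP, Section 9] has 23 strings. The remaining support, $\{s,t_1,t_{1'}\}$, is given in the text of [IP, Section 8].
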